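\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\numberwithin{equation}{section}

\title[Sharp exponents for uniqueness]{Sharp exponents for the uniqueness of renormalized solutions to parabolic problems with lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a comparison principle for renormalized solutions to parabolic problems of $p$-Laplace type with $L^1$ data and two lower order terms. Counterexamples show that our condition on the gradient term is necessary as well as sufficient when $p\le 2$ or $2<p<N$.
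\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with uniqueness, and with its failure, for the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&u_t-\dv a(x,t,u,\nabla u)+\dv K(x,t,u)+H(x,t,\nabla u)=f-\dv g&&\text{in }Q_T,\\
&u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0\ \text{ in }\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^N$ is bounded and open, $N\ge2$, $Q_T=\Omega\times(0,T)$, and $a$ behaves like $|\xi|^{p-2}\xi$ for large $\xi$, with $p>1$. Since $f$ and $u_0$ are only integrable, solutions are understood in the renormalized sense of \cite{BM,BMR}.

Existence was obtained in \cite{DFG1} when $H$ grows at most like $b(x,t)|\xi|^{\frac{N(p-1)+p}{N+2}}$ with $b\in L^{N+2,1}(Q_T)$, under a corresponding bound on $K$. If $H\equiv0$, local Lipschitz continuity with respect to $u$ gives uniqueness (see \cite{BMR}, \cite[Theorem 3.1]{DFG2}, and \cite{LLX} for mixed boundary conditions). If $H$ is present, one usually assumes
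\[
|H(x,t,\xi)-H(x,t,\eta)|\le b(x,t)(1+|\xi|+|\eta|)^\sigma|\xi-\eta|,\qquad b\in L^{\lambda,1}(Q_T),
\]
and asks which pairs $(\sigma,\lambda)$ are admissible. Put $q=p-\frac N{N+1}$. For strongly monotone $a$ independent of $u$, Di Nardo, Feo and Guib\'e \cite[Theorems 3.2 and 3.3]{DFG2} proved uniqueness when
\begin{equation}\label{old}
\begin{aligned}
&0\le\sigma<q\big(1-\tfrac1\lambda\big)-1&&\text{if }2-\tfrac1{N+1}<p<2,\\
&0\le\sigma\le\tfrac q{N+2}\big(1-\tfrac{N+2}\lambda\big)&&\text{if }p\ge2.
\end{aligned}
\end{equation}

Two later papers treat the case $K\equiv0$. Feo \cite{Feo} reached $\sigma=\frac{p-2}2+\frac p{N+2}(1-\frac{N+2}\lambda)$ for $p\ge2$, but for solutions of finite energy. Leonori and Magliocca \cite{LM} studied superlinear terms. With $L^1$ data their linearization method requires $2-\frac1{N+1}<p\le2$. For $p>2$ they need $a=A(x)|\xi|^{p-2}\xi$, a convexity type condition on $H$ and initial data bounded from above. Non-uniqueness examples for $p=2$ and $H=-|\xi|^{\sigma+1}$ are given in \cite{BSW,LM}. For the stationary problem we refer to \cite{BMMP}.

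We allow $a$ to depend on $u$, and we determine the admissible pairs when $p\le2$ or $2<p<N$. With $\mu=(\sigma+1-\frac p2)^+$, uniqueness holds for all operators and data of the class described below \emph{if and only if}
\begin{equation}\label{new}
\tfrac p2+\mu\le q\big(1-\tfrac1\lambda\big)\quad(p\le2),\qquad
\mu\le\tfrac{p-1}{N+1}\big(1-\tfrac{N+2}\lambda\big)\quad(2<p<N).
\end{equation}
For instance, if $N=4$, $p=3$ and $b$ is bounded, \eqref{old} gives $\sigma<\frac{11}{30}$, while the threshold is $\frac9{10}$. For $p\ge N$ we also enlarge \eqref{old}, although some cases remain open (Remark \ref{open}).

The exponent $\lambda=N+2$ of the existence theory is settled for every $p>2$. Differentiating the growth condition of \cite{DFG1} suggests that $\sigma=\frac{(N+1)(p-2)}{N+2}$ should be admissible, whereas \eqref{old} allows only $\sigma=0$. We show that the exact bound is $\sigma\le\frac{p-2}2$, even when $a$ does not depend on $u$. So the suggested statement is false.

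Our comparison proof borrows its test function and its choice of truncation levels from \cite{BMR,DFG2}, and the splitting of the time interval from \cite{Porzio,DFG2}. As in \cite{Feo}, the weight $(1+|\nabla u|+|\nabla v|)^{p-2}$ supplied by monotonicity absorbs part of the growth of $H$. The new point is Lemma \ref{L2}. The level sets of $u-v$ are small \emph{at each time}, and on such sets $\nabla u$ obeys better estimates than on $Q_T$. These estimates are a variant of the mixed norm bounds of \cite{BDGO,ST}. One of our counterexamples uses lamination, a classical device in homogenization \cite{Tartar}.

Section 2 fixes the assumptions and the notion of solution. The results are stated in Section 3 and proved in Section 4.

\section{Assumptions and Definitions}

The functions $a$, $K$, $H$ are Carath\'eodory functions, and their dependence on $(x,t)$ is not displayed. For a.e.\ $(x,t)$, all $s,\bar s\in\R$ and all $\xi,\eta\in\R^N$ we assume the following.
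\begin{itemize}
\item There are $\alpha_0,\beta>0$, $0\le h_0\in L^1(Q_T)$ and, for each $k>0$, $\beta_k>0$ and $h_k\in L^{p'}(Q_T)$ such that
\begin{gather}
a(s,\xi)\cdot\xi\ge\alpha_0|\xi|^p-h_0,\label{coer}\\
|a(s,\xi)|+|K(s)|\le h_k+\beta_k|\xi|^{p-1}\quad\text{if }|s|\le k,\label{grow}\\
(a(s,\xi)-a(s,\eta))\cdot(\xi-\eta)\ge\beta(1+|\xi|+|\eta|)^{p-2}|\xi-\eta|^2.\label{mon}
\end{gather}
\item $H(0)\in L^1(Q_T)$ and, for some $\sigma\ge-1$ and $\tau\ge0$,
\begin{gather}
|a(s,\xi)-a(\bar s,\xi)|\le b\,(1+|\xi|)^\sigma|s-\bar s|,\label{lipa}\\
|H(\xi)-H(\eta)|\le b\,(1+|\xi|+|\eta|)^\sigma|\xi-\eta|,\label{lipH}\\
|K(s)-K(\bar s)|\le c\,(1+|s|+|\bar s|)^\tau|s-\bar s|.\label{lipK}
\end{gather}
\item For some $1<\lambda,r<\infty$,
\begin{equation}\label{data}
b\in L^{\lambda,1}(Q_T),\ \ c\in L^{r,1}(Q_T),\ \ f\in L^1(Q_T),\ \ g\in L^{p'}(Q_T)^N,\ \ u_0\in L^1(\Omega).
\end{equation}
\end{itemize}

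Let $T_k(s)=\max(-k,\min(k,s))$ and $T_k^+(s)=T_k(s^+)$. We use the definition of \cite{BMR,DFG2}.

\begin{definition}
A function $u\in L^\infty(0,T;L^1(\Omega))$ is a renormalized solution to \eqref{P} if $T_k(u)\in L^p(0,T;W_0^{1,p}(\Omega))$ for all $k>0$, if
\begin{equation}\label{energy}
\lim_{n\to\infty}\frac1n\int_{\{|u|\le n\}}a(u,\nabla u)\cdot\nabla u=0,
\end{equation}
and if the following holds with $\Phi_u=a(u,\nabla u)-K(u)-g$. For every piecewise $C^1$ function $S\in W^{2,\infty}(\R)$ with $S'$ compactly supported, $H(\nabla u)S'(u)$ is integrable, $S(u)(t=0)=S(u_0)$, and
\begin{equation}\label{ren}
\partial_tS(u)-\dv(S'(u)\Phi_u)+S''(u)\Phi_u\cdot\nabla u=(f-H(\nabla u))S'(u)\quad\text{in }\mathcal D'(Q_T).
\end{equation}
\end{definition}

By \eqref{coer} and \eqref{energy}, $\int_{Q_T}|\nabla T_k(u)|^p=o(k)$ as $k\to\infty$. In particular
\[
\mathcal N(u)=\|u\|_{L^\infty(0,T;L^1(\Omega))}+\sup_{k\ge1}\frac1k\int_{Q_T}|\nabla T_k(u)|^p<\infty .
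\]

We shall use H\"older's inequality in Lorentz spaces, the absolute continuity of the $L^{\lambda,1}$ norm, and the inclusion $L^{\lambda+\varepsilon}(Q_T)\subset L^{\lambda,1}(Q_T)$. We also need the standard integration by parts formula (see \cite{BMP,BMR}). If $z\in L^\infty(Q_T)\cap L^p(0,T;W_0^{1,p}(\Omega))$ and $z_t\in L^1(Q_T)+L^{p'}(0,T;W^{-1,p'}(\Omega))$, then for a.e.\ $t$
\begin{equation}\label{ibp}
\int_0^t\langle z_t,T_k^+(z)\rangle=\int_\Omega\Psi_k(z(t))-\int_\Omega\Psi_k(z(0)),\qquad\Psi_k(s)=\int_0^sT_k^+ .
\end{equation}

{\slshape Notation.} For $A\subset Q_T$ we write $|A|$ for its measure and set
\[
[A]=\esssup_t|\{x:(x,t)\in A\}|.
\]
Throughout the paper
\[
q=p-\frac N{N+1},\qquad\bar q=p-1+\frac pN,\qquad\mu=\Big(\sigma+1-\frac p2\Big)^+ .
\]

\section{Statement of the results}

\subsection{Comparison and uniqueness}
For $p>2$ let $\ell=\min\{p,N\}$ and
\begin{equation}\label{kappa}
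\kappa=\frac{p\,(p(N+1)-N-\ell)}{(N+1)(p(N+2)-2\ell)},\qquad
\bar\kappa=\frac{p(N+1)-N-\ell}{N(N+2-\ell)}.
\end{equation}
If $p\le N$, these numbers are $\kappa=\frac{p-1}{N+1}$ and $\bar\kappa=\frac{p-1}{N+2-p}$.

\begin{theorem}\label{th1}
Assume \eqref{coer}--\eqref{data} and one of the following.
\begin{enumerate}
\item[(i)] $p\le2$, $\ \frac p2+\mu\le q(1-\frac1\lambda)$, and either $c\equiv0$ or $\frac\tau{\bar q}+\frac1q\le1-\frac1r$.
\item[(ii)] $p>2$, $\ \mu\le\kappa(1-\frac{N+2}\lambda)$ and $\tau\le\bar\kappa(1-\frac{N+2}r)$. When $p=N$, equality is allowed in either inequality only if both of its sides vanish.
\end{enumerate}
Let $u$ and $v$ be renormalized solutions with data $(f,g,u_0)$ and $(\bar f,g,v_0)$. Then
\begin{equation}\label{stab}
\esssup_{0<t<T}\|(u-v)^+(t)\|_{L^1(\Omega)}\le C\big(\|(u_0-v_0)^+\|_{L^1(\Omega)}+\|(f-\bar f)^+\|_{L^1(Q_T)}\big),
\end{equation}
where $C$ depends on $u$ and $v$ only through a bound on $\mathcal N(u)+\mathcal N(v)$. In particular, \eqref{P} has at most one renormalized solution.

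If $\nabla u,\nabla v\in L^p(Q_T)^N$, then $\kappa$ can be replaced by $\frac p{N+2}$ in {\rm(ii)}, with $C$ depending also on the norms of these gradients.
\end{theorem}

\begin{remark}
Under the standing assumptions of \cite{DFG2}, Theorem \ref{th1} contains Theorems 3.2 and 3.3 of that paper. For $p<2$ it adds the endpoints and the range $\frac{2N}{N+1}<p\le2-\frac1{N+1}$ (with $c\equiv0$). For $p>2$ the expressions \eqref{kappa} increase strictly with $\ell$, and $\ell=0$ gives the constants $\frac q{N+2}$ and $\frac{\bar q}{N+2}$ of \cite{DFG2}. Both ranges are therefore enlarged, and $\sigma$ gains a further $\frac{p-2}2$.
\end{remark}

\subsection{Non-uniqueness}
In the next two theorems $\Omega=(-1,1)^N$, $T$ is small and $u_0=0$.

\begin{theorem}\label{th2}
Let $p>1$, $\sigma\ge-1$ and $1<\lambda<\infty$ satisfy
\[
\tfrac p2+\mu>q\big(1-\tfrac1\lambda\big)\ \text{ if }p\le2,\qquad
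\mu>\tfrac{p-1}{N+1}\big(1-\tfrac{N+2}\lambda\big)\ \text{ if }p>2.
\]
Then there are $a,H,f,g$ satisfying \eqref{coer}--\eqref{data}, with $K\equiv0$ and $H$ bounded, for which \eqref{P} has two different renormalized solutions.

If moreover $2-\frac1{N+1}<p\le2$ and $\sigma\ge\frac{p-2}2$, there is also an example in which $a$ is independent of $s$, $K$ is bounded, $\tau=0$ and $r=q'$.
\end{theorem}

Theorems \ref{th1} and \ref{th2} give the criterion \eqref{new}. For $p>2$ the examples of Theorem \ref{th2} use the dependence of $a$ on $s$. The next result does not.

\begin{theorem}\label{th3}
Let $p>2$, $N+2\le\lambda<\infty$ and $\mu>\frac p{N+2}(1-\frac{N+2}\lambda)$. Then there are $a,K,H,f,g$ satisfying \eqref{coer}--\eqref{data} with $h_0=0$, $\tau=0$ and $r=N+2$, such that $a$ is independent of $s$, the functions $K,H,f$ are bounded, and \eqref{P} has two different bounded renormalized solutions in $L^p(0,T;W_0^{1,p}(\Omega))$.
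\end{theorem}

These examples satisfy every assumption of \cite[Theorem 3.2]{DFG2} except the bound on $\sigma$. Hence, for all $p>2$, the bound $\sigma\le\frac{p-2}2$ is optimal when $\lambda=N+2$. The last assertion of Theorem \ref{th1} is optimal as well, for every $\lambda\ge N+2$.

\begin{remark}\label{open}
The following cases with $p>2$ and $\lambda>N+2$ are not settled here.
\begin{itemize}
\item For $p=N$ we do not decide the case of equality.
\item For $p>N$ we only know that the best constant in (ii) lies between $\kappa$ and $\min\{\frac{p-1}{N+1},\frac p{N+2}\}$.
\item If $a$ is required to be independent of $s$, it lies between $\kappa$ and $\frac p{N+2}$.
\end{itemize}
We make no claim of optimality for $(\tau,r)$.
\end{remark}

\section{Proof of the results}

We begin with two lemmas on distribution functions.

\begin{lemma}\label{L1}
Let $u$ be a renormalized solution. Let $0\le\theta\le\min\{1,p/N\}$, with $\theta<1$ if $p=N$, and put $d=\bar q+1-\theta$. For every measurable $A\subset Q_T$ and every $\Lambda\ge1$,
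\begin{align}
|A\cap\{|u|>\Lambda\}|&\le C[A]^\theta\Lambda^{1-d},\label{eu}\\
|A\cap\{|\nabla u|>\Lambda\}|&\le C[A]^{\theta/d}\Lambda^{-p(d-1)/d}+C\Lambda^{-p},\label{edu}
\end{align}
where $C$ depends only on $N,p,\theta$ and a bound on $\mathcal N(u)$.
\end{lemma}

\begin{proof}
Apply the Gagliardo--Nirenberg inequality
\[
\|z\|_{L^{d/(1-\theta)}}^d\le C\|\nabla z\|_{L^p}^p\|z\|_{L^1}^{d-p}
\]
to $z=T_\Lambda(u(t))$. At the times when $B_t=\{x:|u(x,t)|>\Lambda\}$ has positive measure, we get $\Lambda^d|B_t|^{1-\theta}\le C\|\nabla T_\Lambda(u(t))\|_{L^p}^p$. The section of $A\cap\{|u|>\Lambda\}$ has measure at most $[A]^\theta|B_t|^{1-\theta}$, so integration in $t$ gives \eqref{eu}.

For $k\ge1$ it follows that the left-hand side of \eqref{edu} is at most $Ck\Lambda^{-p}+C[A]^\theta k^{1-d}$. Choose $k=1+([A]^\theta\Lambda^p)^{1/d}$.
\end{proof}

The case $\theta=0$ gives the known facts $u\in L^{\bar q,\infty}(Q_T)$ and $|\nabla u|\in L^{q,\infty}(Q_T)$.

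\begin{lemma}\label{L2}
Let $w,Y\ge0$ and $X\ge1$ be measurable on $Q_t$, $t\le T$, with $Y=0$ on $\{w=0\}$. Let $M>0$, $0\le\vartheta\le1$ and $\gamma_1,\gamma_2>0$. Assume that for all $k>0$, $\Lambda\ge1$ and measurable $A\subset Q_t$,
\begin{gather*}
[\{w>k\}]\le C_1\frac Mk,\qquad|\{w>k\}|\le C_1\Big(\frac Mk\Big)^{\frac{N+2}N},\qquad\int_{\{w\le k\}}Y^2\le C_1kM,\\
|A\cap\{X>\Lambda\}|\le C_1\big([A]^\vartheta\Lambda^{-\gamma_1}+\Lambda^{-\gamma_2}\big).
\end{gather*}
Put $\kappa_*=\min\{\frac{\gamma_1}{N+2-N\vartheta},\frac{\gamma_2}{N+2}\}$. If $\lambda<\infty$ and $0\le\nu\le\kappa_*(1-\frac{N+2}\lambda)$, then
\[
\|X^\nu Y\|_{L^{\lambda',\infty}(Q_t)}\le CM,
\]
where $C$ depends only on $C_1$, $|Q_T|$ and the exponents.
\end{lemma}

\begin{proof}
Dividing $w$ and $Y$ by $M$, we may assume $M=1$. It suffices to prove
\[
|\{X^\nu Y>L\}|\le C\rho^{N+2}\qquad\text{for }L=\rho^{-(N+2)/\lambda'},\quad0<\rho\le1 .
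\]
The set $\{w>\rho^{-N}\}$ has measure at most $C\rho^{N+2}$. The rest of $\{w>0\}$ is the union of the sets
\[
B_i=\{2^{-i-1}\rho^{-N}<w\le2^{-i}\rho^{-N}\},\qquad i\ge0,
\]
and $[B_i]\le C2^i\rho^N$.

Since $2\nu<2\kappa_*\le\gamma_1$, there is $e>0$ with $e\gamma_1>\vartheta$ and $2e\nu<1$. Put $\Lambda_i=2^{ie}\rho^{-1/\kappa_*}$. By the definition of $\kappa_*$,
\[
|B_i\cap\{X>\Lambda_i\}|\le C\big(2^{-i(e\gamma_1-\vartheta)}+2^{-ie\gamma_2}\big)\rho^{N+2}.
\]
By Chebyshev's inequality and the condition on $\nu$,
\[
|B_i\cap\{Y>L\Lambda_i^{-\nu}\}|\le C2^{-i}\rho^{-N}\Lambda_i^{2\nu}L^{-2}\le C2^{-i(1-2e\nu)}\rho^{N+2}.
\]
These two sets cover $B_i\cap\{X^\nu Y>L\}$, and both bounds are summable in $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
After checking some integrability properties (Step 1), we bound the truncations of $(u-v)^+$ by a quantity $M(t)$ (Step 2). We turn these bounds into Lorentz estimates (Step 3), which in turn control $M$ (Step 4).

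Increasing $\sigma$ if necessary, we assume $\sigma=\mu+\frac p2-1$. Set
\begin{gather*}
G=1+|\nabla u|+|\nabla v|,\qquad U=1+|u|+|v|,\qquad w=(u-v)^+,\\
\nabla w=\chi_{\{u>v\}}(\nabla u-\nabla v),\qquad Y=G^{\frac{p-2}2}|\nabla w|.
\end{gather*}
The functions $U$ and $G$ satisfy \eqref{eu} and \eqref{edu} respectively. In particular $U\in L^{\bar q,\infty}$ and $G\in L^{q,\infty}$.

\medskip
{\slshape Step 1.} We claim that
\begin{equation}\label{int}
bG^{\sigma+1}\in L^1(Q_T),\qquad cU^\tau G\in L^1(Q_T).
\end{equation}
By H\"older's inequality it is enough to have the two inequalities in (i). They also hold in case (ii). Indeed, the conditions are affine in $1/\lambda$ and $1/r$, so it suffices to check the two ends of $[0,\frac1{N+2}]$. There they follow from
\[
\frac p2\le q\,\frac{N+1}{N+2},\qquad\frac1q\le\frac{N+1}{N+2},\qquad
\frac p2+\kappa\le\frac p2+\frac{p-1}{N+1}\le q
\]
and
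\[
\bar\kappa=\frac1N\Big(1+\frac{(N+1)(p-2)}{N+2-\ell}\Big)\le\frac{1+(N+1)(p-2)}N=\bar q\Big(1-\frac1q\Big).
\]
In the last assertion of the theorem one uses instead $G\in L^p$ and $\sigma+1\le p(1-\frac1\lambda)$.

By \eqref{int}, $H(\nabla u)$ and $H(\nabla v)$ are integrable. Moreover the nondecreasing function
\[
M(t)=\|(u_0-v_0)^+\|_{L^1}+\|(f-\bar f)^+\|_{L^1}+\int_{Q_t}(bG^\sigma+cU^\tau)|\nabla w|
\]
is finite on $[0,T]$.

\medskip
{\slshape Step 2.} Consider the nondecreasing function
\[
F(s)=\int_{\{|u|<s\}}\big(|\Phi_u\cdot\nabla u|+|\nabla u|^p\big)+\int_{\{|v|<s\}}\big(|\Phi_v\cdot\nabla v|+|\nabla v|^p\big).
\]
We have $F(s)=o(s)$ as $s\to\infty$. For the terms containing $a$, $g$ and $K(0)$ this follows from \eqref{coer}, \eqref{energy} and H\"older's inequality. For $K(u)-K(0)$ it follows from \eqref{lipK}, \eqref{int} and dominated convergence.

Fix $k>0$. For $R>k$,
\[
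\int_R^{2R}\big(F'(s)+F(s)-F(s-k)\big)\,ds\le(1+k)F(2R)=o(R).
\]
So there are points $s_n\to\infty$ of differentiability of $F$ such that $\{|u|=s_n\}$ and $\{|v|=s_n\}$ are null sets and
\begin{equation}\label{sn}
F'(s_n)+F(s_n)-F(s_n-k)\to0 .
\end{equation}

Let $S(0)=0$ and $S'(y)=T_1^+((s_n+\delta-|y|)/\delta)$. Subtract the equations \eqref{ren} for $u$ and $v$, test with $T_k^+(S(u)-S(v))$ and use \eqref{ibp}. The terms containing $S''$ are bounded by $k(F(s_n+\delta)-F(s_n))/\delta$.

Put $z_n=T_k^+(T_{s_n}(u)-T_{s_n}(v))$, $\chi_u=\chi_{\{|u|<s_n\}}$ and $\chi_v=\chi_{\{|v|<s_n\}}$. As $\delta\to0$, the test function tends to $z_n$ a.e.\ and weakly in $L^p(0,T;W^{1,p}_0(\Omega))$. Also $S'(u)\Phi_u\to\chi_u\Phi_u$ strongly in $L^{p'}$, and likewise for $v$. Thus, for a.e.\ $t$,
\begin{multline}\label{diff}
\int_\Omega\Psi_k\big(T_{s_n}(u)-T_{s_n}(v)\big)(t)+\int_{Q_t}(\chi_u\Phi_u-\chi_v\Phi_v)\cdot\nabla z_n\\
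\le k\|(u_0-v_0)^+\|_{L^1}+kF'(s_n)+\int_{Q_t}\big[(f-H(\nabla u))\chi_u-(\bar f-H(\nabla v))\chi_v\big]z_n .
\end{multline}

We split the second integral. Where $\chi_u=\chi_v=0$, the integrand vanishes. Where $\chi_u=1$, $\chi_v=0$ and $\nabla z_n\ne0$, we have $|u|>s_n-k$ and $\nabla z_n=\nabla u$. The symmetric case is the same. These two regions therefore contribute at most $F(s_n)-F(s_n-k)$ in absolute value, and the same bound holds for the integral of $|\nabla z_n|^p$ over them.

Where $\chi_u=\chi_v=1$, the integrand is $(\Phi_u-\Phi_v)\cdot\nabla w\,\chi_{\{w<k\}}$. Use \eqref{mon}, \eqref{lipK}, and \eqref{lipa} with $\xi$ the longer of the vectors $\nabla u$, $\nabla v$. This gives
\[
(\Phi_u-\Phi_v)\cdot\nabla w\ge\beta Y^2-Cw\,(bG^\sigma+cU^\tau)|\nabla w| .
\]
Let $n\to\infty$ in \eqref{diff}. By \eqref{sn}, Fatou's lemma, dominated convergence and \eqref{lipH},
\[
\int_\Omega\Psi_k(w(t))+\beta\int_{Q_t\cap\{w<k\}}Y^2\le CkM(t).
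\]
Since $\Psi_k(w)/k\to w$ as $k\to0$, we obtain for all $t\le T$ and $k>0$
\begin{equation}\label{basic}
\esssup_{(0,t)}\int_\Omega w\le CM(t),\qquad\int_{Q_t\cap\{w\le k\}}Y^2\le CkM(t).
\end{equation}

Put $\varsigma=(2-p)^+/q$. In case (i) we have $q>p/2$, that is $p>\frac{2N}{N+1}\ge\frac43$, and so $q>2-p$. Hence $\varsigma<1$ in all cases, and
\begin{equation}\label{weight}
\int_AG^{2-p}\le C|A|^{1-\varsigma}\qquad\text{for all measurable }A\subset Q_T .
\end{equation}
By \eqref{basic}, \eqref{weight} and the Cauchy--Schwarz inequality, $\chi_{\{w<k\}}\nabla w$ is integrable. The splitting above then shows that $\nabla z_n\to\chi_{\{w<k\}}\nabla w$ in $L^1$. Therefore $T_k(w)$ belongs to $L^1(0,T;W_0^{1,1}(\Omega))$ and has this gradient.

\medskip
{\slshape Step 3.} Fix $t$ and write $M=M(t)$. We claim that
\begin{equation}\label{lor}
\|G^\sigma|\nabla w|\|_{L^{\lambda',\infty}(Q_t)}\le CM,\qquad\|U^\tau|\nabla w|\|_{L^{r',\infty}(Q_t)}\le CM,
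\end{equation}
where the second estimate is omitted if $c\equiv0$. If $M=0$, then $w=0$ in $Q_t$. So let $M>0$ and put $D(k)=|Q_t\cap\{w>k\}|$.

By \eqref{basic}, $[Q_t\cap\{w>k\}]\le CM/k$. Apply the Sobolev inequality of $W_0^{1,1}(\Omega)$ to $T_{2k}(w)-T_k(w)$ and integrate in time. With \eqref{basic} and \eqref{weight} we find
\[
kD(2k)\le C\Big(\frac Mk\Big)^{\frac1N}\int_{Q_t\cap\{k<w<2k\}}|\nabla w|\le C\Big(\frac Mk\Big)^{\frac1N}(kM)^{\frac12}D(k)^{\frac{1-\varsigma}2}.
\]
Let $\nu_0=\frac{N+2}{N(1+\varsigma)}$ and $\widetilde D(k)=(k/M)^{\nu_0}D(k)$. The last inequality reads $\widetilde D(2k)\le C\widetilde D(k)^{(1-\varsigma)/2}$. Since $\widetilde D(k)\to0$ as $k\to0$, iteration gives
\begin{equation}\label{D}
D(k)\le C(M/k)^{\nu_0}\qquad\text{for all }k>0 .
\end{equation}

In case (i), \eqref{basic} and \eqref{D} give
\[
|Q_t\cap\{Y>L\}|\le CkML^{-2}+C(M/k)^{\nu_0}.
\]
We minimize in $k$ and note that $\frac{2\nu_0}{\nu_0+1}=\frac{2q}p$. This yields $\|Y\|_{L^{2q/p,\infty}(Q_t)}\le CM$. Since $G^\sigma|\nabla w|=G^\mu Y$ and $U^\tau|\nabla w|=U^\tau G^{1-p/2}Y$, H\"older's inequality and (i) give \eqref{lor}.

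In case (ii) we have $\nu_0=\frac{N+2}N$, so Lemma \ref{L2} applies. Take $\theta=\ell/N$ in Lemma \ref{L1}.
\begin{itemize}
\item For $X=G$ we have $\vartheta=\theta/d$, $\gamma_1=p(d-1)/d$ and $\gamma_2=p$. Then
\[
\frac{\gamma_1}{N+2-N\vartheta}=\frac{p(d-1)}{(N+2)d-\ell}=\kappa\le\frac p{N+2},
\]
so $\kappa_*=\kappa$.
\item For $X=U$ we have $\vartheta=\theta$, $\gamma_1=d-1$, and $\gamma_2$ is arbitrary. So $\kappa_*=\bar\kappa$.
\end{itemize}
As $G^\sigma|\nabla w|=G^\mu Y$ and $|\nabla w|\le Y$, we obtain \eqref{lor}. If $p=N$, we take $\theta<1$ close to $1$ instead. If $G\in L^p$, we may take $\vartheta=0$ and $\gamma_1=\gamma_2=p$ for $X=G$, which gives $\kappa_*=\frac p{N+2}$.

\medskip
{\slshape Step 4.} Let $t_1<t_2$ and $I=\Omega\times(t_1,t_2)$. By \eqref{lor},
\[
M(t_2)-M(t_1)\le C\big(\|b\|_{L^{\lambda,1}(I)}+\|c\|_{L^{r,1}(I)}\big)M(t_2).
\]
Divide $[0,T]$ into $n$ intervals on each of which the factor in front of $M(t_2)$ is at most $\frac12$. Then $M(T)\le2^nM(0)$, and \eqref{basic} gives \eqref{stab}.
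\end{proof}

For the counterexamples we first choose the two solutions and then build the operator. From now on $\Omega=(-1,1)^N$ and $a_0(\xi)=(1+|\xi|^2)^{\frac{p-2}2}\xi$.

\begin{lemma}\label{L3}
There are $C_0>0$ and $\varepsilon_0\in(0,1)$, depending only on $p$, with the following property. Let $v,w$ be locally Lipschitz in $\overline\Omega\times(0,T]$, and put $u=v+w$ and $W=1+|\nabla v|$. Let $\cF,\cE$ be measurable vector fields and $Z$ a measurable function such that
\begin{gather}
0<w\le1,\quad0<|\nabla w|\le1,\quad|\cF|+|Z|\le1,\quad|\cE|\le\varepsilon_0\min\{1,W^{p-2}\}\quad\text{a.e.},\label{small}\\
w_t-\dv\cF=Z\ \text{ in }\mathcal D'(Q_T),\qquad(\cF+\cE)\cdot\nabla w\ge C_0W^{p-2}|\nabla w|^2\ \text{ a.e.}\label{flux}
\end{gather}
Let $\sigma\ge-1$. Then there are $a,K,H$ satisfying \eqref{coer}--\eqref{lipK} with $\tau=0$, and with $a-a_0$, $K$, $H$ bounded, such that both $z=u$ and $z=v$ solve
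\begin{equation}\label{both}
z_t-\dv a(z,\nabla z)+\dv K(z)+H(\nabla z)=v_t-\dv a_0(\nabla v)\quad\text{in }\mathcal D'(Q_T).
\end{equation}
One can arrange either of the following:
\begin{enumerate}
\item[(a)] $K\equiv0$ and $b=CW^{-\sigma}\big(|Z|/|\nabla w|+|\cE|/w\big)$;
\item[(b)] $a$ is independent of $s$, $b=CW^{-\sigma}|Z|/|\nabla w|$ and $c=|\cE|/w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues of $Da_0(\xi)$ are comparable to $(1+|\xi|)^{p-2}$. On the ball $B=\{\xi:|\xi-\nabla u|\le1\}$ the quantity $1+|\xi|$ is comparable to $W$. So, if $C_0$ is large, \eqref{small} and \eqref{flux} show that
\[
\cR=\cF+\cE-a_0(\nabla u)+a_0(\nabla v)
\]
satisfies $\cR\cdot\nabla w>0$ and $|\cR|\le4$. Define
\begin{gather*}
a_1(\xi)=a_0(\xi)+\cR\,T_1^+\Big(\frac{\cR\cdot(\xi-\nabla v)}{\cR\cdot\nabla w}\Big),\qquad
K_1(s)=\cE\,T_1^+\Big(\frac{s-v}w\Big),\\
H(\xi)=-Z\Big(1-\frac{|\xi-\nabla u|}{|\nabla w|}\Big)^+ .
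\end{gather*}
For (b) take $a=a_1$ and $K=K_1$. For (a) take $K=0$ and
\[
a(s,\xi)=a_1(\xi)-K_1(s)(1-|\xi-\nabla u|)^+ .
\]
In both cases $a-K$ equals $a_0(\nabla v)$ at $(v,\nabla v)$ and $a_0(\nabla v)+\cF$ at $(u,\nabla u)$. Also $H(\nabla v)=0$ and $H(\nabla u)=-Z$. This proves \eqref{both}.

Since $a-a_0$ and $K$ are bounded, \eqref{coer} and \eqref{grow} hold. The map $a_1-a_0$ is monotone. The extra term in (a) is supported in $B$, and its Lipschitz constant in $\xi$ is at most $\varepsilon_0W^{p-2}$. For small $\varepsilon_0$ it is absorbed by half of $Da_0$, and integration along segments gives \eqref{mon}. Conditions \eqref{lipa} and \eqref{lipK} are immediate.

For \eqref{lipH} we may assume $\xi\in B$. With $h=|\xi-\eta|$,
\[
|H(\xi)-H(\eta)|\le\frac{|Z|}{|\nabla w|}\min\{1,h\}.
\]
Now $1+|\xi|+|\eta|$ is comparable to $W+h$, and $W^\sigma\min\{1,h\}\le2(W+h)^\sigma h$ because $\sigma\ge-1$.
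\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
In Step 1 we construct a function that vanishes to infinite order at $t=0$ and is fed by a source in a small cube. In Step 2 we construct $v$ and the data. Step 3 applies Lemma \ref{L3}.

\medskip
{\slshape Step 1.} Let $j,\varepsilon>0$, and let $\theta=\theta(t)$ be a nonnegative power of $t$. For $0<t\le T<1$ set
\[
\Gamma=t^{-j},\quad\gamma=t^{-1-\varepsilon},\quad\omega_0=\min\{1,\Gamma^{p-2}\},\quad\rho=(\omega_0/\gamma)^{1/2},\quad m=\exp(-t^{-\varepsilon}/\varepsilon).
\]
Then $m'=\gamma m$, and $m$ times any power of $t$ tends to $0$ as $t\to0$. We take $T$ so small that $2\rho<1$.

Let $y=\max_i|x_i|$. We call $\{y<\rho\}$ the core, $\{\rho<y<2\rho\}$ the shell and $\{y>2\rho\}$ the exterior. Define
\[
\bar w=m\Big[\theta\Big(1-\frac y\rho\Big)^++T_1^+\Big(2-\frac y\rho\Big)+\rho^N\min\{1-y,1-2\rho\}\Big].
\]
The slope $\phi=|\nabla\bar w|$ equals $m\theta/\rho$ in the core, $m/\rho$ in the shell and $m\rho^N$ in the exterior. In the core $\bar w\ge m$. Since $1/t\le\gamma$, we have $|\bar w_t|\le C\gamma m$ for $y<2\rho$ and $|\bar w_t|\le C\gamma m\rho^N$ in the exterior.

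For a large constant $A_0$, and with $\bar Z$, $\bar w$ regarded as functions of $(y,t)$, put
\[
\bar Z=A_0\gamma m\chi_{\{y<\rho\}},\qquad J=y^{1-N}\int_0^y(\bar Z-\bar w_t)(z,t)\,z^{N-1}dz,\qquad\bar\cF=-J\,\frac xy .
\]
Since $x\cdot\nabla y=y$, we have $\bar w_t-\dv\bar\cF=\bar Z$ and $\bar\cF\cdot\nabla\bar w=J\phi$. If $A_0$ is large, then $0\le J\le CA_0\gamma m\rho$ everywhere, and
\[
J\ge\frac{A_0}{2N}\gamma m\rho^Ny^{1-N}\qquad\text{for }y>\rho .
\]
Recalling that $\gamma\rho^2=\omega_0$ and $\gamma\ge1$, we can fix $A_0$ so that
\begin{equation}\label{outer}
\bar\cF\cdot\nabla\bar w\ge
\begin{cases}
0&\text{in the core},\\
C_0\omega_0|\nabla\bar w|^2&\text{in the shell},\\
C_0|\nabla\bar w|^2&\text{in the exterior}.
\end{cases}
\end{equation}

For later use, note that
\[
\int_\Omega\big(\gamma^{1/2}\Gamma^{-\mu}\chi_{\{y<\rho\}}\big)^\lambda dx=2^Nt^{\lambda\Delta-1},
\]
where $\Delta=\Delta(\mu,\lambda)$ is continuous in $(j,\varepsilon)$ and
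\begin{equation}\label{Delta}
2\Delta=j\Big(2\mu+\frac{N(2-p)^+}\lambda\Big)-\Big(1-\frac{N+2}\lambda\Big)\qquad\text{at }\varepsilon=0 .
\end{equation}
If $\Delta>\varepsilon'$, then $t^{-\varepsilon'}\gamma^{1/2}\Gamma^{-\mu}\chi_{\{y<\rho\}}$ lies in a Lebesgue space of exponent larger than $\lambda$, and hence in $L^{\lambda,1}(Q_T)$. Here $\varepsilon'$ may have either sign.

\medskip
{\slshape Step 2.} Let $\Gamma_1=\Gamma$ if $\sigma\ge\frac{p-2}2$, and $\Gamma_1=1$ otherwise. Let $\Gamma_0=\Gamma$ if $p\le2$, and $\Gamma_0=0$ otherwise. Define
\[
v=\Gamma_1(\rho-y)^++\Gamma_0T_\rho^+(2\rho-y).
\]
Put
\[
j_*=\frac{N+1}{2(p-1)}\ \text{ if }p>2,\qquad j_*=\frac1{(2q-p)^+}\in(0,\infty]\ \text{ if }p\le2 .
\]
For $j<j_*$ and any $\varepsilon>0$, the power $\Pi(t)=\Gamma^{p-1}\rho^{N-1}$ is integrable on $(0,T)$. Since $\gamma\Gamma\rho^{N+1}\le\Pi$, we have
\begin{gather*}
\|v_t(t)\|_{L^1}\le C\Pi,\qquad\|v(t)\|_{L^1}\le Ct\Pi\to0\quad(t\to0),\\
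\int_\Omega|\nabla T_k(v)|^p\,dx\le\Gamma^{p-1}\int_\Omega|\nabla T_k(v)|\,dx\le C\Pi\min\{k,\Gamma\rho\}.
\end{gather*}
By dominated convergence, $\int_{Q_T}|\nabla T_k(v)|^p=o(k)$.

For each $t$ the field $V=a_0(\nabla v)$ is piecewise constant. It is bounded by $C\Gamma^{p-1}$ and has total variation at most $C\Pi$. Let $V_*$ be its mollification in $x$ at the scale $t^n$. Then
\[
\|\dv V_*(t)\|_{L^1}\le C\Pi,\qquad\int_\Omega|V-V_*|^{p'}dx\le C\Gamma\Pi t^n .
\]
For $n$ large, the right-hand side of \eqref{both} therefore equals $f-\dv g$, with $f=v_t-\dv V_*\in L^1(Q_T)$ and $g=V-V_*\in L^{p'}(Q_T)^N$.

\medskip
{\slshape Step 3.} Take $w=\bar w$, $\cF=\bar\cF$, $Z=\bar Z$ and $\cE=C_0W^{p-2}\nabla\bar w\,\chi_{\{y<\rho\}}$. In the shell $W^{p-2}\le\omega_0$, and in the exterior $W=1$. So \eqref{outer} gives \eqref{flux}. Condition \eqref{small} holds for small $T$, thanks to the factor $m$.

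The functions $v$ and $u=v+w$ given by Lemma \ref{L3} are different. They vanish on the lateral boundary and tend to $0$ in $L^1(\Omega)$ as $t\to0$. Since $|w|,|\nabla w|\le1$, both inherit from Step 2 the regularity of the truncations and \eqref{energy}. Both are locally Lipschitz for $t>0$, so \eqref{ren} follows from \eqref{both} by the chain rule. Thus they are renormalized solutions, and it remains to check the summability of $b$ and $c$.

These coefficients vanish outside the core. In the core $\Gamma_1\le W\le2\Gamma_1$, and with $\omega_1=\Gamma_1^{p-2}\ge\omega_0$ we have
\begin{equation}\label{coef}
\frac{|Z|}{|\nabla w|}=A_0\frac{(\gamma\omega_0)^{1/2}}\theta,\qquad\frac{|\cE|}w\le C\omega_1\theta\Big(\frac\gamma{\omega_0}\Big)^{1/2}.
\end{equation}
Choose $\theta=(\omega_0/\omega_1)^{1/2}$ and alternative (a). Then
\[
b\le C(\gamma\omega_1)^{1/2}\Gamma_1^{-\sigma}\chi_{\{y<\rho\}}=C\gamma^{1/2}\Gamma^{-\mu}\chi_{\{y<\rho\}}.
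\]
If $j_*<\infty$, formula \eqref{Delta} at $j=j_*$ gives
\[
\Delta=j_*\Big[\tfrac p2+\mu-q\big(1-\tfrac1\lambda\big)\Big]\ \ (p\le2),\qquad
\Delta=j_*\Big[\mu-\tfrac{p-1}{N+1}\big(1-\tfrac{N+2}\lambda\big)\Big]\ \ (p>2),
\]
which is positive by assumption. If $j_*=\infty$, then $p<2$ and $\Delta>0$ for large $j$. In both cases there are $j<j_*$ and $\varepsilon>0$ with $\Delta>0$, and so $b\in L^{\lambda,1}(Q_T)$.

Under the assumptions of the last assertion, $j_*<\infty$ and $\omega_1=\omega_0$. Choose $\theta=t^{\varepsilon'}$ and alternative (b). By \eqref{coef}, in the core
\[
b\le Ct^{-\varepsilon'}\gamma^{1/2}\Gamma^{-\mu},\qquad c\le Ct^{\varepsilon'}\gamma^{1/2}\Gamma^{-(1-p/2)} .
\]
At $(j,\varepsilon)=(j_*,0)$ we have $\Delta(\mu,\lambda)>0$ and $\Delta(1-\frac p2,q')=0$. Fix $\varepsilon'$ strictly between these two values, and then take $j<j_*$ and $\varepsilon>0$ close enough to $(j_*,0)$. We get $b\in L^{\lambda,1}(Q_T)$ and $c\in L^{q',1}(Q_T)$.
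\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We keep the functions of Step 1 of the previous proof, now with $\omega_0=1$, $\rho=\gamma^{-1/2}$ and $\theta=t^\varepsilon$. We modify them in the core so that $\nabla w$ is small wherever $\nabla v$ is large.

Note that $\mu=\sigma+1-\frac p2>0$. By the assumption on $\mu$ and \eqref{Delta}, we can fix $j<\frac{N+2}{2p}$ and then $\varepsilon>0$ with $\Delta(\mu,\lambda)>2\varepsilon$. With this choice
\begin{equation}\label{choice}
\begin{gathered}
\int_0^T\Gamma^p\rho^Ndt<\infty,\qquad\theta^{-2}\gamma^{1/2}\Gamma^{-\mu}\chi_{\{y<\rho\}}\in L^{\lambda,1}(Q_T),\\
\theta\rho^{-1}\chi_{\{y<\rho\}}\in L^{N+2,1}(Q_T).
\end{gathered}
\end{equation}
The last property holds because $\theta^{N+2}\rho^{-2}=t^{(N+1)\varepsilon-1}$.

\medskip
{\slshape Step 1.} Outside the core we set $v=0$, $w=\bar w$, $\cF=\bar\cF$, $\cE=0$ and $Z=0$. The inequality in \eqref{flux} holds there by \eqref{outer}.

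Up to a null set, we divide the core into open pieces $P_1,P_2,\dots$. On each piece $t$ ranges over a dyadic interval $(2^{-n-1}T,2^{-n}T)$, and $y$ coincides with one of the functions $\pm x_l$. By symmetry it suffices to describe a piece $P=P_i$ on which $y=x_1$. There $\nabla\bar w=-\phi e_1$, and both $\phi=m\theta/\rho$ and $\bar Z$ depend only on $t$.

Let $\Gamma_P$ and $\eta\le1$ be the values of $\Gamma$ and $\theta\Gamma^{1-p/2}$ at the right endpoint of the time interval. They are comparable to these functions on $P$, uniformly in $P$. Put $\mathbf n=e_1+\eta e_2$.

Let $z_1=\dist(\cdot,2\mathbb Z)$. Let $z_2$ be the $2$-periodic function that vanishes on $[0,1]$ and equals $\dist(\cdot,\mathbb Z)$ on $[1,2]$. Take $\zeta\in C_c^\infty(P)$ with $0\le\zeta\le1$, a small $\delta>0$, and a large constant $A_1$ independent of $P$. On $P$ define
\begin{gather*}
\psi=\delta\zeta\,z_1(\mathbf n\cdot x/\delta),\qquad v=\delta\Gamma_P\zeta\,z_2(\mathbf n\cdot x/\delta),\qquad w=\bar w-\phi\psi,\\
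\cF=\bar\cF-\frac{A_1\phi}\eta\nabla^\perp\psi+\bar Z\psi e_1,\qquad Z=\bar Z-(\phi\psi)_t-\bar Z\partial_1\psi,
\end{gather*}
where $\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi,0,\dots,0)$. This field is divergence free and $\psi$ has compact support in $P$. Hence $w_t-\dv\cF=Z$ in $Q_T$.

Write $O(\delta)$ for terms bounded by $\delta$ times a constant depending on $P$ and $\zeta$. Then
\[
\nabla w=-\phi(e_1+\zeta z_1'\mathbf n)+O(\delta),\qquad Z=\bar Z(1-\zeta z_1')+O(\delta),\qquad|v|+|v_t|=O(\delta),
\]
and the first formula is exact where $\zeta=1$. Since $\dist(e_1,\R\mathbf n)\ge\eta/2$, for small $\delta$ we have on $P$
\begin{equation}\label{lower}
\begin{gathered}
\phi\eta/4\le|\nabla w|\le4\phi,\qquad w\ge m/2,\\
|\nabla v|\le3\Gamma_P,\qquad|v|+|v_t|\le1 .
\end{gathered}
\end{equation}

\medskip
{\slshape Step 2.} We now define $\cE$ on $P$, check the inequality in \eqref{flux}, and estimate the coefficients $b$ and $c$ of Lemma \ref{L3}(b). There are three regions.

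\smallskip
\emph{Where $\zeta=1$ and $z_1'=-1$}, we have $\nabla w=\phi\eta e_2$, and $W$ is comparable to $\Gamma$. Thus $W^{p-2}|\nabla w|^2\le C\phi^2$. Moreover $|\bar\cF\cdot\nabla w|\le J\phi\eta\le CA_0\phi^2$, because $J\le CA_0m/\rho$ and $\eta\le C\theta$. It follows that
\[
\cF\cdot\nabla w\ge(A_1-CA_0)\phi^2+O(\delta).
\]
For $A_1$ large and $\delta$ small, \eqref{flux} holds here with $\cE=0$. In this region
\[
b\le C\frac{\gamma m}{\phi\eta\,\Gamma^\sigma}\le C\theta^{-2}\gamma^{1/2}\Gamma^{-\mu}.
\]

\smallskip
\emph{Where $\zeta=1$ and $z_1'=1$}, we have $\nabla w=-\phi(2e_1+\eta e_2)$, $W=1$ and $\bar\cF\cdot\nabla w\ge0$. Hence $\cF\cdot\nabla w\ge-A_1\phi^2+O(\delta)$. For small $\delta$, \eqref{flux} holds with $\cE=(C_0+A_1)\nabla w$. This gives $c\le C\theta/\rho$. Since $Z=O(\delta)$ here, we may also assume $b\le1$.

\smallskip
\emph{On the set $E_i=P\cap\{\zeta<1\}$}, we take $\cE=C_0W^{p-2}\nabla w-\cF$, so that \eqref{flux} is an equality. By \eqref{lower}, once $\delta$ is small, $b+c$ is bounded on $E_i$ by a constant $C_i$ that depends on $P$ but not on $\zeta$ or $\delta$. We choose first $\zeta$ such that $C_i|E_i|^{1/(\lambda+1)}\le2^{-i}$, and then $\delta$.

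\medskip
{\slshape Step 3.} By Step 2 and \eqref{choice}, $b\in L^{\lambda,1}(Q_T)$ and $c\in L^{N+2,1}(Q_T)$. If $\delta$ is small enough on each piece, then $w$, $\nabla w$, $\cF$, $\cE$ and $Z$ are bounded by a fixed multiple of $m$ times a fixed power of $t$. So \eqref{small} holds for small $T$. Only finitely many pieces meet $\{t\ge t_0\}$ when $t_0>0$, and hence $v$ and $w$ are locally Lipschitz for $t>0$.

By \eqref{choice} and \eqref{lower}, $v$ is bounded and $\nabla v\in L^p(Q_T)^N$. Consequently $f=v_t$ is bounded and $g=a_0(\nabla v)\in L^{p'}(Q_T)^N$. Both $v$ and $u=v+w$ tend to $0$ in $L^1(\Omega)$ as $t\to0$. By Lemma \ref{L3}(b) and the chain rule, they are two different bounded renormalized solutions in $L^p(0,T;W_0^{1,p}(\Omega))$.

Finally, subtract the bounded field $a(x,t,0)$ from both $a$ and $g$. The equation is unchanged, and \eqref{mon} now gives \eqref{coer} with $h_0=0$.
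\end{proof}

\end{document}
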